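\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rems}{Remarks}[section]

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mf g}
\newcommand{\h}{\mf h}
\newcommand{\z}{\mf z}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\cA}{\mc A}
\newcommand{\cO}{\mc O}
\newcommand{\cR}{\mc R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
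\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Centres of Frobenius kernels and Schur algebras]{Centres of Frobenius kernels and Schur algebras of the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\GL_n$ over an algebraically closed field of characteristic $p>0$. We prove, for all $n$, $p$ and $s$, that $G$ acts trivially on the centre of the hyperalgebra of the Frobenius kernel $G_s$. Equivalently, $G$ and $G_s$ have the same invariants in the $s$-th truncated divided power algebra of $\mf{gl}_n$, in every degree. This is deduced from a generation theorem for the cocentre.

We also prove that the centre of the Schur algebra $S(n,r)$ depends on the characteristic. For every $p$ and every $n\ge4$, its dimension exceeds the number of partitions of $r$ with at most $n$ parts by an amount which is unbounded in $r$.

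The first result confirms and extends one prediction of Tange, and the second disproves another.
\end{abstract}

\maketitle

\section*{Introduction}
Let $G=\GL_n$ be defined over an algebraically closed field $k$ of characteristic $p>0$, with Lie algebra $\g$ and Frobenius kernels $G_s$. Its representation theory is governed by the hyperalgebra $\Dist(G)$, by the subalgebras $\Dist(G_s)$, the first of which is the restricted enveloping algebra $U^{[p]}(\g)$, and by the Schur algebras $S(n,r)$. Tange \cite{T} studied the centres of these algebras as invariants in divided power algebras, and described them in degrees $\le n$. For higher degrees he made two predictions. The first, a consequence of his restriction conjecture \cite[Conj.~2.1]{T}, is that $G$ acts trivially on the centre of $U^{[p]}(\g)$. The second, suggested by computer calculations \cite[Rem.~1.2.4]{T}, is that the centre of $S(n,r)$ has the same dimension as in characteristic $0$. In this paper we decide both.

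The first prediction is true, and it holds for all Frobenius kernels. Theorem~\ref{thm.centre} states that
$$Z(\Dist(G_s))=\Dist(G_s)^G\qquad\text{for all $n$, $p$ and $s$.}$$
So the centres of the $\Dist(G_s)$ form an ascending chain whose union is the centre of $\Dist(G)$. In \cite{T} the equality is obtained in degrees $\le n$ and for $n=2$, $s=1$, and it is checked by computer in some further cases; see also \cite{BA} for $\SL_2$. Its analogue for the small quantum group of type $A$ was conjectured by Lachowska and Qi \cite[Conj.~3.13]{LQ}, who point out that it fails in type $B_2$. See \cite{BBSV} for the invariant part of that centre. We do not prove the restriction conjecture itself, but we reduce it to its version for the group.

The second prediction is false. Let $\pa(n,r)$ be the number of partitions of $r$ with at most $n$ parts, which is the dimension of the centre in characteristic $0$ (see e.g.\ \cite{GP}). Theorem~\ref{thm.schur} states that
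$$\sup_r\big(\dim Z(S(n,r))-\pa(n,r)\big)=\infty\qquad\text{for all $p$ and all $n\ge4$.}$$
So integral Schur algebras can have outer derivations, and $\Dist(G)$ has central elements which do not come from characteristic $0$. This contrasts with the symmetric groups and the cyclotomic Hecke algebras \cite{HMSW}, for which the dimension of the centre does not jump.

For the first theorem we show that the cocentre of $\Dist(G_s)$ is generated from the Steinberg blocks by translation functors. The main tool is the commutation relation for $\mf{sl}_2$-categorifications of Chuang and Rouquier \cite{CR}. That categorical actions give operators on cocentres, and that the cocentre of a cyclotomic quiver Hecke algebra is generated from the highest weight, goes back to \cite{BHLW,SVV}; see also \cite{HMSW}. Situ \cite{Si} used traces of translation functors to pass to the Steinberg block in a related problem. Our categorical action has level zero, so there is no highest weight. We replace it by an argument with extremal vectors in the sense of Kashiwara \cite{Kas}. For the second theorem we find an extra invariant functional on the variety of idempotent $4\times4$ matrices of rank $2$. We carry it over to the Schur algebra by means of the Cartier operator and a version of Luna's slice theorem for the quantum group at a $p$-power root of unity.

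Section~\ref{s.prelim} collects what we need about cocentres and translation functors. Section~\ref{s.kernels} treats the Frobenius kernels. Section~\ref{s.schur}, which is independent of Section~\ref{s.kernels}, treats the Schur algebras.

\section{Preliminaries}\label{s.prelim}
We keep the notation of the introduction and put $V=k^n$ and $U_s=\Dist(G_s)$. For a module $M$ of a group scheme $\Gamma$, the space of \emph{coinvariants} $M_\Gamma$ is the largest quotient on which $\Gamma$ acts trivially. Our general reference is \cite{Jan}.

\subsection{Centres and coinvariants}
Let $A=k[\g]=k[x_{ij}]$ and $A_s=A/(x_{ij}^{p^s})$. Let $D$ be the divided power algebra of $\g^*$, and let $D_s$ be the span of its monomials with exponents $<p^s$. Graded pieces are indicated by a superscript, and $G$ acts on everything by conjugation. By \cite[Sect.~1.3, 1.5, Rem.~1.2]{T} there are isomorphisms of $G$-modules
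\begin{equation}\label{eq.isos}
U_s\cong D_s\cong A_s\cong A_s^*,\qquad \Dist(G)\cong D,\qquad S(n,r)=(A^r)^*\cong D^r.
\end{equation}
The centres of $U_s$, $\Dist(G)$ and $S(n,r)$ are the invariants of $G_s$, $G$ and $G$, respectively. As for any cocommutative Hopf algebra, the adjoint coinvariants of $U_s$ form the \emph{cocentre} $\Tr_s=U_s/[U_s,U_s]$. Since $U_s$ is a self-dual $G$-module, we get
\begin{equation}\label{eq.dual}
Z(U_s)\cong\Tr_s^*\ \text{ as $G$-modules},\qquad\text{and}\qquad Z(S(n,r))=((A^r)_G)^*.
\end{equation}

\subsection{Transfer maps}\label{ss.transfer}
From here to the end of Section~\ref{s.kernels} all modules are finite dimensional. We use the usual description of $\Tr_s$ by projective modules. It is spanned by classes $[f]$, linear in $f$, where $f$ is an endomorphism of a projective $G_s$-module. The relations are $[f\circ f']=[f'\circ f]$ for $f':P\to Q$ and $f:Q\to P$. For $g\in G(k)$ let ${}^gP$ be $P$ with $y\in U_s$ acting as ${\rm Ad}(g^{-1})y$. Then $g$ sends the class of $f\in\End(P)$ to the class of $f\in\End({}^gP)$.

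Let $W$ be a $G$-module. An element $\theta\in(\End(W)\ot U_s)^G$ defines an endomorphism of the functor $W\ot-$ on $G_s$-modules. We call such endomorphisms \emph{admissible}. They are closed under sums, composition, and tensoring on either side with the identity of another $G$-module. Each of them gives a \emph{transfer map}
$$\Tr_s\to\Tr_s,\qquad [f]\mapsto[\theta_P\circ(1_W\ot f)]\qquad(f\in\End(P)).$$
Transfer maps are $G$-equivariant. Indeed, the action of $g$ on $W$ gives an isomorphism ${}^g(W\ot P)\to W\ot{}^gP$. It commutes with $1\ot f$, and it carries $\theta_P$ to $\theta_{{}^gP}$ because $\theta$ is invariant.

\subsection{Translation functors}\label{ss.translation}
Let $\Omega=\sum_{a,b}E_{ab}\ot E_{ba}\in\g\ot\g$, where the $E_{ab}$ are the matrix units. Let $i\in\mb Z/p\mb Z$, and let $M$ be a module for $G$ or $G_s$. Define $\F_iM$ to be the generalised $i$-eigenspace of $\Omega$ on $V\ot M$, and $\E_iM$ to be the generalised $i$-eigenspace of $-n-\Omega$ on $V^*\ot M$. These two operators correspond to each other under both adjunctions between $V\ot-$ and $V^*\ot-$. So $\E_i$ and $\F_i$ are biadjoint. They are exact, preserve projective $G_s$-modules, and commute with restriction from $G$ to $G_s$.

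We identify the rational Grothendieck group of $G$-modules with
$$\mc K={\textstyle\bigwedge^n}\Big(\bigoplus_{a\in\mb Z}\mb Qv_a\Big),$$
by sending the Weyl module of highest weight $\lambda$ to $v_{\lambda_1}\wedge v_{\lambda_2-1}\wedge\dots\wedge v_{\lambda_n-n+1}$. Then $\E_i$ and $\F_i$ induce the generators $e_i,f_i$ of an action of $\mf{sl}_2$, see \cite[7.5]{CR}. On the $v_a$ this action is given by $f_iv_a=v_{a+1}$ and $e_iv_{a+1}=v_a$ for $a\equiv i$, and by $0$ otherwise.

The basis vector $v_{a_1}\wedge\dots\wedge v_{a_n}$ has \emph{degree} $\sum a_j$ and \emph{type} $\mu=(\mu_i)_{i\in\mb Z/p\mb Z}$, where $\mu_i$ is the number of $a_j$ congruent to $i$. A vector is \emph{homogeneous} if all basis vectors occurring in it have the same degree and type. The operator $e_i$ adds $\alpha_i$ to the type and $f_i$ subtracts it, where $\alpha_i$ has $1$ in position $i$, $-1$ in position $i+1$ and $0$ elsewhere. We call $\mu$ a \emph{Steinberg type} if some $\mu_i$ equals $n$.

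By the linkage principle the class of a simple $G$-module $L$ is homogeneous. By Steinberg's tensor product theorem $L$ restricts to a sum of copies of one simple $G_s$-module. Every simple $G_s$-module arises in this way, and it determines the highest weight of $L$ modulo $p^s$. So simple $G_s$-modules have a well-defined type, and the Grothendieck group of $G_s$-modules is a quotient of $\mc K$ in which the simple classes are weight vectors for each $\mf{sl}_2$.

Let $\F$ be one of $\F_i,\E_i$ and let $\E$ be the other. Let $x\in\End(\F)$ be the operator used to define $\F$, and let $t\in\End(\F^2)$ be the flip of the two new tensor factors, with the appropriate sign. They satisfy the degenerate affine Hecke relations. Together with the previous paragraph, this says that $(\F,\E,x,t)$ is an $\mf{sl}_2$-categorification on the category of $G_s$-modules. Let $\eta:{\rm id}\to\E\F$ and $\epsilon:\F\E\to{\rm id}$ be the unit and counit, and put
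$$\sigma=\E\F\epsilon\circ\E t\E\circ\eta\F\E:\F\E\to\E\F.$$
By \cite[Thm~5.27]{CR}, on each weight space either $\sigma$ is split surjective, or $\sigma$ and the first few of the maps $\E x^j\circ\eta$ together form an isomorphism. We only use the consequence that
\begin{equation}\label{eq.CR}
(\sigma,\ \eta,\ \E x\circ\eta,\ \dots,\ \E x^{n-1}\circ\eta):\F\E M\oplus M^{\oplus n}\to\E\F M\quad\text{is surjective}
\end{equation}
for every $G_s$-module $M$.

We call an endomorphism of $\F^a$ admissible if its extension by zero to $V^{\ot a}\ot-$, resp.\ $(V^*)^{\ot a}\ot-$, is admissible. The projection onto $\F$ is a polynomial in $\Omega$, so all endomorphisms built from $x$ and $t$ are admissible.

\section{The centre of $\Dist(G_s)$}\label{s.kernels}
\subsection{Generators for the cocentre}
Let $\mc T$ be the smallest subspace of $\Tr_s$ which is stable under all transfer maps and contains the classes of all endomorphisms of the projective covers of the simple modules of Steinberg type.

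\begin{thm}\label{thm.gen}
We have $\mc T=\Tr_s$.
\end{thm}

Call a projective $G_s$-module \emph{good} if the classes of all its endomorphisms lie in $\mc T$. The class of an endomorphism of a direct sum is the sum of the classes of its diagonal components. So a projective module is good if and only if its indecomposable summands are good. The proof of the theorem needs two lemmas.

\begin{lem}\label{lem.mackey}
Let $\{\E,\F\}=\{\E_i,\F_i\}$ and let $P$ be a projective $G_s$-module. If $\E^cP$ is good for all $c\ge0$, then $\F^cP$ is good for all $c\ge0$.
\end{lem}
\begin{proof}
Call $P$ \emph{very good} if it satisfies the hypothesis. We claim that then
$$[\theta_P\circ\F^{a-1}g]\in\mc T\quad\text{for all $a\ge1$, all $g\in\End(\F P)$ and all admissible $\theta\in\End(\F^a)$.}$$
We use induction on the least $c$ with $\E^cP=0$, the case $P=0$ being trivial. By adjunction $g$ corresponds to a map $P\to\E\F P$. Since $P$ is projective, this map lifts along \eqref{eq.CR}. Going back through the adjunction we find
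$$g=\sum_{j=0}^{n-1}x_P^j\circ\F g_j\ +\ \F\epsilon_P\circ t_{\E P}\circ\F g'$$
for certain $g_j\in\End(P)$ and $g':P\to\F\E P$. The $j$-th summand contributes a transfer of $[g_j]$, which lies in $\mc T$. By the naturality of $\theta$ and the defining relation of $\Tr_s$, the last summand contributes
$$[\F^a\epsilon_P\circ\theta_{\F\E P}\circ\F^{a-1}t_{\E P}\circ\F^ag']=[(\theta\F\circ\F^{a-1}t)_{\E P}\circ\F^a(g'\circ\epsilon_P)].$$
Here $g'\circ\epsilon_P\in\End(\F(\E P))$. So this class lies in $\mc T$ by the claim for $\E P$ and $a+1$. This proves the claim.

Taking $a=1$ and $\theta={\rm id}$, we see that $\F P$ is good whenever $P$ is very good. By repeated use of \eqref{eq.CR}, for $c\ge1$ the module $\E^c\F P$ is a summand of a direct sum of copies of $\F\E^cP$ and $\E^{c-1}P$. These are good, so $\F P$ is again very good. The lemma follows.
\end{proof}

Let $\tau_i$ be the automorphism of $\mc K$ which interchanges $v_a$ and $v_{a+1}$ for all $a\equiv i$. It permutes the basis vectors up to sign, and it interchanges $\mu_i$ and $\mu_{i+1}$. On vectors of a given type it agrees up to sign with the Weyl group element of the $i$-th $\mf{sl}_2$. So if $v$ has type $\mu$ and $h=|\mu_i-\mu_{i+1}|$, then
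\begin{equation}\label{eq.reflect}
\tau_iv=\pm\tfrac1{h!}f_i^hv\ \text{ if }e_iv=0,\qquad \tau_iv=\pm\tfrac1{h!}e_i^hv\ \text{ if }f_iv=0.
\end{equation}

\begin{lem}\label{lem.extremal}
Let $\mc B$ be a nonempty set of nonzero homogeneous vectors in $\mc K$ which is stable under all $\tau_i$. Assume that $e_iv=0$ whenever $v\in\mc B$ has a type $\mu$ with $\mu_i\ge\mu_{i+1}$. Then $\mc B$ contains a vector of Steinberg type.
\end{lem}
\begin{proof}
For $v\in\mc B$ let $m(v)$ be the least $a$ such that $v_a$ is a factor of a basis vector occurring in $v$. Let $\mu$ be the type of $v$ and let $j$ be the residue of $m(v)$. We first show that
\begin{equation}\label{eq.largest}
\mu_j>\mu_i\quad\text{for all }i\ne j.
\end{equation}
The terms of $e_{j-1}v$ which involve $v_{m(v)-1}$ cannot cancel. So $e_{j-1}v\ne0$, and hence $\mu_j>\mu_{j-1}$. The vector $\tau_{j-1}v\in\mc B$ has $m(\tau_{j-1}v)=m(v)-1$, and its type has $\mu_j$ in position $j-1$. If $p>2$, the same argument applied to this vector gives $\mu_j>\mu_{j-2}$. After $p-1$ such steps we obtain \eqref{eq.largest}.

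Now choose $v\in\mc B$ for which the nonnegative integer $\deg v-n\,m(v)$ is minimal. The type of $\tau_jv$ has its largest entry in position $j+1$, so $m(\tau_jv)\equiv j+1$ by \eqref{eq.largest}. Also $m(\tau_jv)\ge m(v)$, because $\tau_j$ only lowers indices congruent to $j+1$, and lowers them by $1$. Hence $m(\tau_jv)\ge m(v)+1$. On the other hand $\deg\tau_jv=\deg v+\mu_j-\mu_{j+1}$. By minimality $\mu_j-\mu_{j+1}\ge n$, so $\mu_j=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gen}]
Call a simple $G$-module \emph{bad} if the projective cover of its $G_s$-composition factor is not good. A projective $G_s$-module $P$ is good if and only if $\Hom_{G_s}(P,L)=0$ for all bad $L$. Suppose that bad modules exist. Define the \emph{norm} of a type by $N(\mu)=\sum_i\mu_i^2$, and let $N_0$ be the largest norm of the type of a bad module. Note that
$$N(\mu+c\alpha_i)=N(\mu)+2c(\mu_i-\mu_{i+1})+2c^2.$$
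Note also that if the head of $P$ has type $\nu$, then by adjunction the heads of $\E_iP$ and $\F_iP$ have types $\nu+\alpha_i$ and $\nu-\alpha_i$.

Let $L$ be bad, of type $\mu$ with $N(\mu)=N_0$. Assume first that $h=\mu_i-\mu_{i+1}\ge0$. We prove two assertions.

(a) $\E_iL=0$. Otherwise let $P$ be the projective cover of the $G_s$-module $\E_iL$. For $c\ge0$ the head of $\E_i^cP$ has type $\mu+(c+1)\alpha_i$, which has norm $>N_0$. So all $\E_i^cP$ are good, and $\F_iP$ is good by Lemma~\ref{lem.mackey}. But $\Hom_{G_s}(\F_iP,L)\cong\Hom_{G_s}(P,\E_iL)\ne0$, a contradiction.

(b) Every composition factor $L'$ of the $G$-module $\F_i^hL$ is bad. Let $P$ be the projective cover of the $G_s$-composition factor of $L'$. For $c\ge1$ the head of $\F_i^cP$ has type $\mu-(h+c)\alpha_i$, which has norm $>N_0$, so $\F_i^cP$ is good. If $P$ were good as well, then $\E_i^hP$ would be good by Lemma~\ref{lem.mackey}. But $\Hom_{G_s}(\E_i^hP,L)\cong\Hom_{G_s}(P,\F_i^hL)\ne0$.

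If $\mu_i\le\mu_{i+1}$, the same assertions hold with $\E_i$ and $\F_i$ interchanged and $h=\mu_{i+1}-\mu_i$.

Let $\mc B\subseteq\mc K$ be the set of nonzero homogeneous linear combinations of classes of bad modules whose type has norm $N_0$. By (a), (b) and \eqref{eq.reflect}, this set satisfies the hypotheses of Lemma~\ref{lem.extremal}. So there is a bad module of Steinberg type. This contradicts the definition of $\mc T$.
\end{proof}

\subsection{Group invariants and infinitesimal invariants}
\begin{thm}\label{thm.centre}
The group $G$ acts trivially on the cocentre and on the centre of $\Dist(G_s)$.
\end{thm}
\begin{proof}
By \eqref{eq.dual} it suffices to treat the cocentre. We use induction on $s$, starting with the trivial group $G_0$. Let $P$ be the projective cover of a simple $G_s$-module of Steinberg type. The highest weight of that module is congruent modulo $p$ to the highest weight of a determinant twist ${\rm St}$ of the first Steinberg module. Since ${\rm St}$ is simple and projective for $G_1$, the functor $Q\mapsto{\rm St}\ot Q^{[1]}$ identifies the category of $G_{s-1}$-modules with a sum of blocks of $G_s$, compare \cite[II.10.5]{Jan}. Here $[1]$ is the Frobenius twist. So $P\cong{\rm St}\ot Q^{[1]}$ with $Q$ projective, and every endomorphism of $P$ has the form $1\ot f$ with $f\in\End(Q)$.

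Since ${\rm St}$ is a $G$-module, the map $\Tr_{s-1}\to\Tr_s$, $[f]\mapsto[1\ot f]$, intertwines the action of the Frobenius image of $g\in G(k)$ with the action of $g$. By induction, $G$ therefore fixes the classes of all endomorphisms of $P$. Transfer maps are $G$-equivariant, so $G$ fixes $\mc T$ pointwise. Now apply Theorem~\ref{thm.gen}.
\end{proof}

\begin{cor}\label{cor.chain}
We have $Z(\Dist(G_s))=\Dist(G_s)\cap Z(\Dist(G))$. In particular
$$Z(U^{[p]}(\g))\subseteq Z(\Dist(G_2))\subseteq Z(\Dist(G_3))\subseteq\cdots,$$
and the union of this chain is $Z(\Dist(G))$.
\end{cor}
\begin{proof}
This holds because $Z(\Dist(G))=\Dist(G)^G$ and $\Dist(G)=\bigcup_s\Dist(G_s)$.
\end{proof}

\begin{cor}\label{cor.invs}
We have $A_s^{G_s}=A_s^G$ and $D_s^{G_s}=D_s^G$. In particular $A_1^\g=A_1^G$. So the infinitesimal restriction property for the algebras $A_1$, conjectured in \cite[Conj.~2.1]{T}, is equivalent to the group restriction property.
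\end{cor}
\begin{proof}
Combine Theorem~\ref{thm.centre} with \eqref{eq.isos}. The two restriction properties assert that restriction from $\mf{gl}_n$ to $\mf{gl}_{n-1}$ is surjective on the invariants of the Lie algebra and of the group, respectively.
\end{proof}

\begin{rems}
1.\ For $s\ge2$ one cannot replace $G_s$ by $\g$ in Corollary~\ref{cor.invs}, as the example in \cite[Rem.~2.2.3]{T} shows.\\
2.\ If $p\nmid n$, then $G_s$ is the direct product of $(\SL_n)_s$ and a central subgroup. So in that case Theorem~\ref{thm.centre} also holds for $\SL_n$.
\end{rems}

\section{The centre of the Schur algebra}\label{s.schur}
Put $\ex(n,r)=\dim Z(S(n,r))-\pa(n,r)$. By semicontinuity this number is $\ge0$.

\begin{thm}\label{thm.schur}
For every prime $p$ and every $n\ge4$ the function $r\mapsto\ex(n,r)$ is unbounded.
\end{thm}

The proof is completed in Section~\ref{ss.proof}. Until then we fix $a$ with $0<a<n$. We put $d=a(n-a)$ and $H=\GL_a\times\GL_{n-a}$, and we let $P\subset G$ be the standard parabolic subgroup with Levi factor $H$. These groups are defined over $\mb Z$, and we use the same symbols over any base ring.

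\subsection{Invariant functionals on the variety of idempotents}\label{ss.idempotents}
We view $G/H$ as the scheme of idempotent matrices $\varepsilon$ of rank $a$. For a ring $R$ let $B_j(R)\subseteq R[G/H]$ be the module of polynomials of degree $\le j$ in the entries of $\varepsilon$.

The map $G/H\to G/P$ is a torsor under the cotangent bundle $T^*(G/P)$. The entries of $\varepsilon$ have degree $\le1$ along its fibres, and their leading terms are the components of the moment map $T^*(G/P)\to\g$. We use two known facts, valid for all $p$: the variety $T^*(G/P)$ is Frobenius split, and its ring of global functions is generated by the components of the moment map. See \cite{MvdK}, \cite{Don1} and \cite[Ch.~5]{BK}. By the second fact, $B_j(k)$ consists of all functions of degree $\le j$ along the fibres. These are the sections of a vector bundle on $G/P$ which is defined over $\mb Z$. So by semicontinuity $\dim B_j(k)\ge\dim B_j(\mb Q)$. It follows that
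\begin{equation}\label{eq.basechange}
B_j(R)\ot_Rk=B_j(k)
\end{equation}
when $R$ is a discrete valuation ring of characteristic $0$ with residue field in $k$.

In characteristic $0$ the coinvariants of $B_j$ are one-dimensional. This is not so over $k$.

\begin{lem}\label{lem.two}
Let $n=4$, $a=2$ and $j=2p-3$. Then $\dim B_j(k)_G\ge2$.
\end{lem}
\begin{proof}
We construct two invariant functionals on $B_j(k)$. The first is nonzero and vanishes on $B_{j-1}(k)$, and the second does not vanish on $B_{j-1}(k)$.

Let $v$ be a column and $w$ a row of $4$ variables. On polynomials in $v$ and $w$ we have the invariant functional $\psi(v^\alpha w^\beta)=\delta_{\alpha\beta}\,\alpha!$. If $g$ has bidegree $(j-1,j-1)$, then $\psi((wv)g)=(j+3)\psi(g)=0$. For $f\in A$ of degree $\le j$, with component $f_j$ in degree $j$, put $\phi_1(f)=\psi(f_j(vw))$.

Suppose that $f$ vanishes on $G/H$. For vectors $v,w\ne0$ with $wv=0$ there is an $\varepsilon\in G/H$ with $\varepsilon v=v$ and $w\varepsilon=0$, and then $\varepsilon+c\,vw\in G/H$ for all $c\in k$. Hence $f_j(vw)=0$. So the polynomial $f_j(vw)$ is divisible by $wv$, and $\phi_1(f)=0$. Thus $\phi_1$ is an invariant functional on $B_j(k)/B_{j-1}(k)$. It is nonzero on $x_{11}^{p-1}x_{22}^{p-2}$.

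If $p=2$, then $j=1$ and the affine span of $G/H$ is $\mf{sl}_4$. In this case evaluation at $0\in\mf{sl}_4$ is the second functional.

Now let $p$ be odd. Let $\mc I$ be the invariant functional on $\mb Q[G/H]$ with $\mc I(1)=1$. It is the average over the unitary conjugates of ${\rm diag}(1,1,0,0)$. Write $s_\lambda$ for the Schur polynomials, viewed as functions of a matrix, and $h_\lambda$ for the product of the hook lengths of $\lambda$. From $(\tr X)^i/i!=\sum_{\lambda\vdash i}s_\lambda(X)/h_\lambda$, Schur orthogonality and the hook content formula we obtain
$$\mc I\Big(\frac{(\tr Y\varepsilon)^i}{i!}\Big)=\sum_{\lambda\vdash i}\frac{s_\lambda(1,1)\,s_\lambda(Y)}{h_\lambda\,s_\lambda(1,1,1,1)}=12\sum_{\lambda=(\lambda_1,\lambda_2)\vdash i}\frac{(\lambda_1-\lambda_2+1)\,s_\lambda(Y)}{(\lambda_1+3)!\,(\lambda_2+2)!}\,.$$
For $i\le j$ we have $(\lambda_1+3)+(\lambda_2+2)<3p\le p^2$, so no denominator on the right is divisible by $p^3$. The $s_\lambda(Y)$ have integer coefficients. Comparing coefficients of monomials in $Y$ shows that $\frac{p^2}{12}\mc I$ maps $B_j(\mb Z_{(p)})$ into $\mb Z_{(p)}$. By \eqref{eq.basechange} it reduces to an invariant functional $\phi_2$ on $B_j(k)$.

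By Schur orthogonality again,
$$\mc I\big((\varepsilon_{11}\varepsilon_{22}-\varepsilon_{12}\varepsilon_{21})^{p-2}\big)=\frac1{s_{(p-2,p-2)}(1,1,1,1)}=\frac{12}{p^2(p^2-1)}\,.$$
The function on the left has degree $2p-4=j-1$. So $\phi_2$ does not vanish on $B_{j-1}(k)$.
\end{proof}

We return to general $n$ and $a$.

\begin{lem}\label{lem.cartier}
Let $i,c\ge0$. For infinitely many $j$ the natural map $B_j(k)_G\to B_{j+c}(k)_G$ has rank at least $\dim B_i(k)_G$.
\end{lem}
\begin{proof}
Over an open cell of $G/P$ with coordinates $\xi_1,\dots,\xi_d$, trivialise the torsor and let $\eta_1,\dots,\eta_d$ be the dual coordinates on the fibres. The forms $d\xi_1\cdots d\xi_d\,d\eta_1\cdots d\eta_d$ glue to an invariant volume form on $G/H$. With respect to this form the Cartier operator \cite[1.3]{BK} is an additive $G$-equivariant map $C:k[G/H]\to k[G/H]$ with $C(g^pf)=gC(f)$. It sends a monomial in the $\xi$'s and $\eta$'s to $0$ unless all exponents are $\equiv-1$ modulo $p$, in which case it replaces each exponent $b$ by $(b-p+1)/p$. Therefore, with $m=p^l$,
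$$C^l(B_j(k))\subseteq B_{\lfloor(j-(m-1)d)/m\rfloor}(k).$$

The Cartier operator of $T^*(G/P)$ is given by the same formulas. Since $T^*(G/P)$ is Frobenius split, some global function on it is sent to $1$, and we may take this function homogeneous of degree $(p-1)d$. Lifting it we get $f\in B_{(p-1)d}(k)$ with $C(f)=1$. Then $f_l=f^{(m-1)/(p-1)}$ lies in $B_{(m-1)d}(k)$, and $C^l(f_lg^m)=g$ for all $g$.

Take any $l$ with $m>c$ and put $j=mi+(m-1)d$. Then $C^l$ maps $B_{j+c}(k)$ into $B_i(k)$, and it maps $B_j(k)$ onto $B_i(k)$. So linearly independent invariant functionals $\phi$ on $B_i(k)$ give invariant functionals $g\mapsto\phi(C^lg)^m$ on $B_{j+c}(k)$ which remain independent on $B_j(k)$.
\end{proof}

\subsection{A deformation}\label{ss.deformation}
Let $q=p^s$, let $\zeta$ be a primitive $q$-th root of unity, and let $\cO=W(k)[\zeta]$, where $W(k)$ is the ring of Witt vectors. This is a discrete valuation ring with uniformiser $\pi=\zeta-1$, residue field $k$ and fraction field $K$ of characteristic $0$. A bar denotes reduction modulo $\pi$.

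Let $\cA$ be the graded bialgebra of quantum $n\times n$ matrices of Dipper and Donkin, over $\cO$ and with parameter $\zeta$. Let $G_\zeta$ be the corresponding quantum general linear group. We recall the following from \cite{DD} and \cite{Don2}. The ordered monomials in the generators $c_{ij}$ form a basis of $\cA$, we have $\ov\cA=A$, and $(\cA^r)^*$ is the $\zeta$-Schur algebra. The $c_{ij}^q$ are central and generate a sub-bialgebra $\cR\cong\cO[\g]$, over which $\cA$ is free of rank $q^{n^2}$. This makes $\cO[G]$ a central Hopf subalgebra of $\cO[G_\zeta]$. (The identities involved hold over $\cO$ because they hold over $K$.)

Let $u$ be the Hopf algebra dual to $\cO[G_\zeta]/(c_{ij}^q-\delta_{ij})$, and let $u^+$ be its augmentation ideal. Then $u$ is free over $\cO$ and $\ov u=U_s$. Since $\cO[G]$ is central, $G_\zeta$ has an adjoint action on $u$. The multiplication of $u$ is equivariant for it, and so is the action map $u\ot E\to E$ for any $G_\zeta$-module $E$. The quotient $E_u=E/u^+E$ is a $G$-module, and $(E_u)_G=E_{G_\zeta}$. Coinvariants commute with base change.

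We make $\cA$ a $G_\zeta$-module by the adjoint coaction $f\mapsto\sum f_{(2)}\ot S(f_{(1)})f_{(3)}$. The multiplication $\cR\ot\cA\to\cA$ is equivariant, again by centrality. So
$$M=\cA_u$$
is a finitely generated graded $\cR$-module with a compatible action of $G$.

The invariant functionals on $\cA^r$ are the central elements of the $\zeta$-Schur algebra. For a generic parameter that algebra is split semisimple with $\pa(n,r)$ blocks, and the same is true over $K$ if $r<q$. So $(M^r)_G$ has rank at least $\pa(n,r)$, with equality if $r<q$. By \eqref{eq.dual} its reduction modulo $\pi$ has dimension $\dim Z(S(n,r))$. Write ${\rm t}(E)$ for the minimal number of generators of the torsion submodule of a finitely generated $\cO$-module $E$. Then
\begin{equation}\label{eq.torsion}
\ex(n,r)\ge{\rm t}((M^r)_G),\qquad\text{with equality if }r<q.
\end{equation}

\subsection{Reduction to a Levi subgroup}\label{ss.slice}
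Let $\h$ be the Lie algebra of $H$. Let $\cA'$, $\cR'=\cO[\h]$, $u'\subseteq u$ and $M'=\cA'_{u'}$ be the analogues for $H$ of $\cA$, $\cR$, $u$ and $M$. Thus $\cA'$ is the quotient of $\cA$ by the $c_{ij}$ outside the two diagonal blocks, and it is the tensor product of the bialgebras of these blocks. We write $\res$ for the quotient map. Let $\varrho\in\cR'$ be the resultant of the characteristic polynomials of the two blocks, and let $\h^\circ$ be the open subscheme of $\h$ on which $\varrho$ is invertible.

The next lemma plays the role of Luna's slice theorem.

\begin{lem}\label{lem.slice}
There are a degree preserving $H$-equivariant $\cR'$-linear map $\psi:M\ot_\cR\cR'\to M'$ and a homogeneous $\delta\in\cR'$ with the following properties. The map $\psi$ becomes an isomorphism after inverting $\delta$, and $\ov\delta$ has the same zeros as $\ov\varrho$.
\end{lem}
\begin{proof}
For a $u'$-module $E$ put $\ind E=\Hom_{u'}(u,E)$. We first identify the $u$-coinvariants of $\ind E$.

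The algebra $U_s$ is free over $\Dist(H_s)$. Since $G_s$ and $H_s$ are unimodular, induction from $H_s$ to $G_s$ is isomorphic to $U_s\ot_{\Dist(H_s)}-$, see \cite[I.8.17, I.9.7]{Jan}. By Nakayama's lemma, $u$ is free over $u'$ and $\ind u'\cong u$ as a left $u$-module. So the right exact functor $E\mapsto(\ind E)_u$ is given by tensoring over $u'$ with a character $\chi:u'\to\cO$, and $\chi$ is congruent to the counit modulo $\pi$. If $\chi$ were different from the counit, then their difference, divided by a suitable power of $\pi$, would give a nonzero element of $H^1(H_s,k)$. This group is zero, because no weight $j\alpha$, with $\alpha$ a root and $0<j<q$, is divisible by $q$. Hence $(\ind E)_u\cong E_{u'}$, naturally in $E$.

The natural maps $\ind E\to E_{u'}$ are the evaluations at the elements of $Q=u/u'^+u$. Such a map factors through $(\ind E)_u$ if and only if the element is killed by right multiplication by $u^+$. By the previous paragraph these elements form a free $\cO$-module $\cO\Lambda$ of rank one, and evaluation at $\Lambda$ is an isomorphism $(\ind E)_u\to E_{u'}$. The line $\cO\Lambda$ is stable under the adjoint action of $H_\zeta$ on $Q$. The product of the integral of $\Dist(H_s)$ with $\ov\Lambda$ is the integral of $U_s$, and both integrals have weight $0$ by \cite[I.9.7]{Jan}. So $\Lambda$ has weight $0$, and therefore it is $H_\zeta$-invariant.

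Now consider the map
$$\Psi:\cA\ot_\cR\cR'\to\ind\cA',\qquad\Psi(f)(y)=\res(y\cdot f).$$
It is $u$-linear, $\cR'$-linear and degree preserving. Both sides are graded free $\cR'$-modules of rank $q^{n^2}$. Modulo $\pi$ it is the comorphism of the conjugation map from $G_s\times^{H_s}\h$ to the scheme-theoretic preimage of $\h$ under the $s$-th Frobenius morphism of $\g$. The conjugation map $G\times^H\h^\circ\to\g$ is \'etale, so it forms a Cartesian square with the Frobenius morphisms. Restricting this square to the fibre $\h^\circ$ of $G\times^H\h^\circ$ shows that $\ov\Psi$ is an isomorphism over $\h^\circ$. So $\delta=\varrho\det\Psi$ is homogeneous, and $\ov\delta$ has the same zeros as $\ov\varrho$.

Let $\psi$ be the map induced by $\Psi$ on $u$-coinvariants, followed by evaluation at $\Lambda$. It is an isomorphism after inverting $\delta$. It is given by $f\mapsto\res(\Lambda\cdot f)$, so it is $H$-equivariant because $\Lambda$ is invariant.
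\end{proof}

Let $\z\subseteq\h=\Spec\cR'$ be the centre and let $I\subseteq\cR'$ be its ideal. Let $z_1,z_2$ be the eigenvalues on the two blocks, so that $\cO[\z]=\cO[z_1,z_2]$, and put $z=z_1-z_2$. The restriction of $\varrho$ to $\z$ is $\pm z^d$.

\begin{prop}\label{prop.levi}
Let $w\in M'$ be $H$-invariant and homogeneous of degree $r<q$, with nonzero image in $k[\h]_H$. Assume that one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $w$ is killed by a power of $\pi$.
\item $w$ is killed by $I$, and $\dim B_i(k)_G\ge2$ for some $i$.
\end{enumerate}
Then the function $\ex(n,-)$ is unbounded.
\end{prop}
\begin{proof}
\emph{Step 1. Lifting $w$.} In case (a) let $\mf b\subseteq\cR'$ be generated by a power of $\pi$ which kills $w$, and put $\delta_0=\varrho$. In case (b) put $\mf b=I$ and $\delta_0=\delta|_\z$. In both cases $\delta_0$ is a homogeneous $H$-invariant element of $\cR'/\mf b$. On modules killed by $\mf b$, inverting $\delta$ is the same as inverting $\delta_0$. So by Lemma~\ref{lem.slice}, $\psi$ induces an isomorphism between the submodules killed by $\mf b$ after inverting $\delta_0$. Hence there is a homogeneous $H$-invariant $w_1\in M\ot_\cR\cR'$ such that $\mf bw_1=0$ and $\psi(w_1)=\delta_0^lw$ for some $l$. The restriction of $\ov{\delta_0}$ to $\z$ has no zeros outside $z=0$, so it is a nonzero scalar times a power of $z$.

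\emph{Step 2. Detecting $w$.} Let $\phi$ be an $H$-invariant functional on $k[\h]$ which vanishes outside degree $r$ and has $\phi(\ov w)=1$. To $f\in k[\h]=\ov{\cA'}$ associate the polynomial $y\mapsto\phi(f(y+\,\cdot\,))$ on the centre of $\h$. Keep only those of its monomials in which both exponents are divisible by $q$. This defines an $H$-invariant map from $\ov{\cA'}$ to $\ov{\cR'/I}=k[z_1,z_2]$. Since $r<q$, the map is linear over the ring $\ov{\cR'}$ of $q$-th powers. So it induces an $H$-invariant $\cR'$-linear map
$$\theta:M'\to k[z_1,z_2],\qquad\text{with }\theta(w)=1.$$
By Step 1, $\theta\psi(w_1)$ is a nonzero scalar times a power of $z$.

\emph{Step 3. Passing from $H$ to $G$.} Let $\mc S\subseteq\cR'$ be the polynomial ring generated by the coefficients of the characteristic polynomials of the two blocks. It is a graded free module of finite rank over the ring $\mc S_0\subseteq\cR$ generated by the coefficients of the characteristic polynomial. Put
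$$\wt\cR=\cR\ot_{\mc S_0}\mc S,\qquad\wt M=M\ot_{\mc S_0}\mc S.$$
A point of $\Spec\wt\cR$ is a matrix $X$ together with a factorisation of its characteristic polynomial into monic factors of degrees $a$ and $n-a$. Where $\varrho$ is invertible, such a factorisation is the same as a decomposition of $V$ into $X$-stable summands of these ranks on which the two characteristic polynomials are coprime. So $\Spec\wt\cR[\varrho^{-1}]=G\times^H\h^\circ$. Restriction to the fibre $\h^\circ$ is then an equivalence from $G$-equivariant $\wt\cR[\varrho^{-1}]$-modules to $H$-equivariant $\cR'[\varrho^{-1}]$-modules, and it is compatible with gradings. It sends $\wt M[\varrho^{-1}]$ to $(M\ot_\cR\cR')[\varrho^{-1}]$.

Consider the graded ring
$$N=\bigoplus_{i,j\ge0}z_2^iz^jB_j(\cO)\ \subseteq\ \cO[G/H\times\z].$$
It is an $\wt\cR$-algebra via $X=z_2+z\varepsilon$. Let $J$ be the kernel of $\wt\cR\to N$. The algebra $N$ is finite over $\wt\cR$, because it is generated by the integral elements $z_1$ and $z_2$. Under the above equivalence the map $\wt\cR[\varrho^{-1}]\to N[z^{-1}]$ corresponds to the restriction map $\cR'[\varrho^{-1}]\to\cO[\z][z^{-1}]$, which is surjective. So there is a $c_0$ such that $z^{c_0}N$ lies in the image of $\wt\cR$. By \eqref{eq.basechange}, $\ov N=\bigoplus z_2^iz^jB_j(k)$ embeds in $\ov N[z^{-1}]$.

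Apply the equivalence to $w_1$ and to $\theta\psi$. Since $\wt M$ and $J$ are finitely generated, we can clear denominators by multiplying with powers of $\varrho$. We obtain a homogeneous $G$-invariant $m\in\wt M$ and a $G$-equivariant $\wt\cR$-linear map $\tau:\wt M\to\ov N$ such that
$$\tau(m)=z^{c_1}\quad\text{for some }c_1\ge0.$$
In case (a) $m$ is killed by a power of $\pi$, and in case (b) it is killed by $J$.

\emph{Step 4. Counting torsion.} Put $c=c_0+c_1$. By Lemma~\ref{lem.cartier} there is an infinite set $\Sigma$ of integers $j$ for which $B_j(k)_G\to B_{j+c}(k)_G$ has rank $\ge1$ in case (a), and rank $\ge2$ in case (b). For $j\in\Sigma$ choose $g_j\in B_j(\cO)$ with nonzero image in $B_{j+c}(k)_G$. In case (b) we also require that $g_j$ has image zero in $B_j(K)_G$. This is possible, because $B_j(K)_G$ is one-dimensional, so the requirement defines a direct summand of corank one in $B_j(\cO)$.

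Fix an integer $b$. For $j\in\Sigma$ with $j\le b$ choose a homogeneous $f_j\in\wt\cR$ with image $z_2^{b-j}z^{j+c_0}g_j$ in $N$. The elements $f_jm$ all have the same degree, and their classes in $\wt M_G$ are torsion. In case (a) this is clear. In case (b) the element $f_jm$ only depends on the image of $f_j$ in $\wt\cR/J\subseteq N$, and over $K$ this image lies in a sum of nontrivial simple $G$-modules.

On the other hand, $\tau$ sends the class of $f_jm$ to a nonzero element of the summand $z_2^{b-j}z^{j+c}B_{j+c}(k)_G$ of $\ov N_G$. Different $j$ give different summands. So in the degree under consideration the torsion submodule of $\wt M_G$ needs at least $|\Sigma\cap[0,b]|$ generators. This number tends to infinity with $b$. Since $\wt M_G$ is a direct sum of finitely many shifts of $M_G$, the proposition follows from \eqref{eq.torsion}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.schur} and consequences}\label{ss.proof}
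\begin{proof}[Proof of Theorem~\ref{thm.schur}]
First let $n=4$. Take $a=2$ and $q=p$, and let $w\in M'$ be the class of $1$. We show that $Iw=0$. Let $i\ne j$ lie in the same block. In degree $p$, the weight space of $\cA'$ which contains $c_{ij}^p$ is spanned by this element. Modulo $\pi$ we have
$$x_{ij}^p=-E_{ji}\cdot(x_{ij}^{p-1}x_{jj}),$$
so the corresponding weight space of $\ov{M'}$ is zero. By Nakayama's lemma the same holds for $M'$, so $c_{ij}^pw=0$. The annihilator of $w$ is an $H$-stable ideal of $\cR'$, and the $c_{ij}^p$ generate $I$ as an $H$-stable ideal. So $Iw=0$. By Lemma~\ref{lem.two}, Proposition~\ref{prop.levi}(b) applies.

Now let $n>4$. Take $a=4$, choose $r$ with $\ex(4,r)>0$, and choose $q>r$. The weights of $M'$ are divisible by $q$, and in degree $r$ their coordinates have absolute value $\le r$. So $H$ acts trivially on $(M')^r$, and $(M')^r=((\cA')^r)_{H_\zeta}$. This module has the corresponding module for $\GL_4$ as a direct summand. By \eqref{eq.torsion} it therefore contains a torsion element $w$ which is not divisible by $\pi$. The image of $w$ in $k[\h]_H$ is nonzero, so Proposition~\ref{prop.levi}(a) applies.
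\end{proof}

\begin{cor}
Let $n\ge4$.
\begin{enumerate}[{\rm(i)}]
\item For every prime $p$ there are infinitely many $r$ such that the Hochschild cohomology group $HH^1(S_{\mb Z}(n,r))$ of the integral Schur algebra has $p$-torsion.
\item The image of the centre of $\Dist(G_{\mb Z})$ spans a subspace of infinite codimension in the centre of $\Dist(G)$.
\end{enumerate}
\end{cor}
\begin{proof}
The centre of $S_{\mb Z}(n,r)$ has rank $\pa(n,r)$. By the long exact sequence for multiplication by $p$, the elements of $HH^1(S_{\mb Z}(n,r))$ killed by $p$ form a vector space of dimension $\ex(n,r)$. This gives (i). The isomorphism of $G$-modules $\Dist(G)\cong\bigoplus_r(A^r)^*$ is given by translation by the identity matrix, so it is defined over $\mb Z$. Hence the codimension in (ii) is $\sum_r\ex(n,r)$.
\end{proof}

\begin{rems}
1.\ Assume $p\nmid n$. Then $A=k[\tr]\ot k[\mf{sl}_n]$. So $\ex(n,r)-\ex(n,r-1)$ is the difference between the dimensions of the coinvariants of $k[\mf{sl}_n]^r$ in characteristics $p$ and $0$, which is $\ge0$. For $n\ge4$ it follows that $\ex(n,r)\to\infty$. In particular the centre of $S(n,r)$ is larger than in characteristic $0$ for all sufficiently large $r$.\\
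2.\ In \cite[Rem.~1.2.4]{T} it is also suggested that $(D^r)^G$ is spanned by the reductions of certain integral invariants. By Theorem~\ref{thm.schur} no set of integral invariants has this property in general.\\
3.\ We have $\ex(n,r)=0$ for $r\le n$ by \cite[Sect.~1.5]{T}. Our proof does not determine the least $r$ with $\ex(n,r)>0$, and it says nothing about $n\le3$.
\end{rems}

\begin{thebibliography}{99}
\bibitem{BHLW} A.~Beliakova, K.~Habiro, A.~D.~Lauda, B.~Webster, {\it Current algebras and categorified quantum groups}, J. London Math. Soc. (2) {\bf95} (2017), 248--276.
\bibitem{BBSV} R.~Bezrukavnikov, P.~Boixeda Alvarez, P.~Shan, E.~Vasserot, {\it A geometric realization of the center of the small quantum group}, arXiv:2205.05951.
\bibitem{BA} P.~Boixeda Alvarez, {\it Toward partial Verma functors of $\mc U^{[r]}(\g)$ and related results}, arXiv:1911.07097.
\bibitem{BK} M.~Brion, S.~Kumar, {\it Frobenius splitting methods in geometry and representation theory}, Progress in Math. {\bf231}, Birkh\"auser, Boston, 2005.
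\bibitem{CR} J.~Chuang, R.~Rouquier, {\it Derived equivalences for symmetric groups and $\mf{sl}_2$-categorification}, Ann. of Math. (2) {\bf167} (2008), 245--298.
\bibitem{DD} R.~Dipper, S.~Donkin, {\it Quantum $\GL_n$}, Proc. London Math. Soc. (3) {\bf63} (1991), 165--211.
\bibitem{Don1} S.~Donkin, {\it The normality of closures of conjugacy classes of matrices}, Invent. Math. {\bf101} (1990), 717--736.
\bibitem{Don2} S.~Donkin, {\it The $q$-Schur algebra}, London Math. Soc. Lecture Note Series {\bf253}, Cambridge University Press, 1998.
\bibitem{GP} T.~Geetha, A.~Prasad, {\it Centre of the Schur algebra}, arXiv:1303.2475.
\bibitem{HMSW} J.~Hu, A.~Mathas, L.~Shi, B.~Webster, {\it The center conjecture for cyclotomic Hecke algebras and cohomology of quiver varieties}, arXiv:2610.25101.
\bibitem{Jan} J.~C.~Jantzen, {\it Representations of algebraic groups}, second edition, Math. Surveys and Monographs {\bf107}, Amer. Math. Soc., Providence, 2003.
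\bibitem{Kas} M.~Kashiwara, {\it Crystal bases of modified quantized enveloping algebra}, Duke Math. J. {\bf73} (1994), 383--413.
\bibitem{LQ} A.~Lachowska, Y.~Qi, {\it Remarks on the derived center of small quantum groups}, arXiv:1912.08783.
\bibitem{MvdK} V.~B.~Mehta, W.~van der Kallen, {\it A simultaneous Frobenius splitting for closures of conjugacy classes of nilpotent matrices}, Compositio Math. {\bf84} (1992), 211--221.
\bibitem{SVV} P.~Shan, M.~Varagnolo, E.~Vasserot, {\it On the center of quiver Hecke algebras}, Duke Math. J. {\bf166} (2017), 1005--1101.
\bibitem{Si} Q.~Situ, {\it Center of the category $\mc O$ for a hybrid quantum group}, arXiv:2211.03139.
\bibitem{T} R.~Tange, {\it Invariants in divided power algebras}, arXiv:2307.03037.
\end{thebibliography}
\end{document}
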